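# Exact Shortest Paths in the Hybrid Model Beyond the Cube-Root Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the HYBRID model, $(1+\varepsilon)$-approximate single-source shortest paths take polylogarithmic time, but the best bound for exact distances has been $\tilde O(n^{1/3})$ rounds since 2020. We compute exact distances from any $k$ sources in $O\big(n^{\delta}((nk)^{1/5}+\sqrt k)\big)$ rounds, for every constant $\delta>0$, even with directed weights. This lowers the single-source exponent from $1/3$ to $1/5$. For all $k\ge n^{2/3}$ it matches the $\tilde\Omega(\sqrt k)$ lower bound up to the factor $n^\delta$.

## 1. Introduction

In the HYBRID model [2], the nodes of a connected graph $G=(V,E)$ have identifiers $1,\dots,n$ and communicate in synchronous rounds. In each round a node may send unbounded messages to its neighbours. It may also send and receive $O(\log n)$ *words* of $O(\log n)$ bits to and from arbitrary nodes. Local computation is free.

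We allow each edge to have a separate weight in each direction, taken from $\{0,1,\dots,n^{O(1)}\}\cup\{\infty\}$. In the *$k$-source problem*, every node must learn its distance from each of $k$ given sources. The case $k=1$ is SSSP.

### Previous results

All of the following concern undirected weights.

Schneider [18] obtained $(1+\varepsilon)$-approximate SSSP in $\tilde O(1)$ rounds, and stretch $3+\varepsilon$ for $k$ arbitrary sources in $\tilde O(\sqrt k)$ rounds. The latter matches the $\tilde\Omega(\sqrt k)$ lower bound of Kuhn and Schneider [11]. Chang, Hecht, Leitersdorf and Schneider [6] added universally optimal approximations.

Exact distances are less well understood.

- Augustine et al. [2] solved SSSP in $\tilde O(\sqrt{\mathrm{SPD}})$ rounds, where the shortest-path diameter SPD can be $n-1$.
- Kuhn and Schneider [11] solved SSSP in $\tilde O(n^{2/5})$ rounds and all-pairs shortest paths in $\tilde O(\sqrt n)$ rounds.
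- Censor-Hillel, Leitersdorf and Polosukhin [4] gave the best known SSSP bound, $\tilde O(n^{1/3})$, which also covers $O(n^{1/3})$ sources. For $k$ *random* sources they obtained $\tilde O(n^{1/3}+k^2/n)$.

For $k$ arbitrary sources these results give $\tilde O(\min\{n^{1/3}+k,\sqrt n\})$ rounds.

### New result

**Theorem 1.** For every constant $\delta>0$, a randomized HYBRID algorithm computes exact distances from any $k$ sources in
$$O\Big(n^{\delta}\big((nk)^{1/5}+\sqrt k\big)\Big)$$
rounds with high probability (w.h.p.). The weights may be directed.

The following table omits polylogarithmic and $n^\delta$ factors.

| Number of arbitrary sources | Previous | Theorem 1 |
|---|---|---|
| $1$ | $n^{1/3}$ | $n^{1/5}$ |
| $n^{1/3}$ | $n^{1/3}$ | $n^{4/15}$ |
| $n^{1/2}$ | $n^{1/2}$ | $n^{3/10}$ |
| $k\ge n^{2/3}$ | $n^{1/2}$ | $\sqrt k$ (optimal) |

For $k<n^{2/3}$ we do not know whether the bound is optimal.

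With undirected weights, one exact eccentricity is a 2-approximation of the weighted diameter, so such an approximation takes $O(n^{1/5+\delta})$ rounds. Whether it can beat $n^{1/3}$ was asked in [4] (see also [5]). Every fixed factor below 2 requires $\tilde\Omega(n^{1/3})$ rounds [11].

### Approach and credit

Let $T$ be the target running time. Sampling [20] reduces the problem to a *skeleton* on about $n/T$ vertices. In $T$ rounds the global network carries $\rho\approx T^2/k$ words per skeleton vertex and source. We therefore store all distances inside *blocks* of $\rho$ vertices. With suitable blocks, paths need only about $\sqrt{n/(T\rho)}$ steps. Setting this equal to $T$ gives $T^5=nk$.

The obstacle is that the skeleton may be dense. Its arcs do not fit into the global network, and traversing even one of them locally costs $T$ rounds. We overcome this with two matching statements, each valid for all $r$ simultaneously.

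1. Arcs inside blocks of $\rho r^2$ vertices can be relaxed with latency about $r$, without ever being listed globally (Section 4).
2. A near-shortest path needs only about $T/r$ arcs of latency $r$ (Section 5).

This trade-off is the main new idea. The pivot recursion in Section 5 follows Fineman [7], Jambulapati, Liu and Sidford [9], and Cao, Fineman and Russell [3]. Taking transitive closures of small blocks is due to Ashvinkumar et al. [1] and, in the form of *implicit hopsets*, to Hoppenworth et al. [8]. Those works use one bound on the block size, whereas we need all sizes at once. Section 3 adapts the degree tiers of [4], and the reduction from exact to approximate distances follows [10, 17]. We prove all the variants we use.

## 2. Setup

Fix a small constant $\varepsilon>0$ and put $z=\lceil n^\varepsilon\rceil$. Write $O^*(f)$ for $f\cdot z^{O(1)}$, where the exponent is an absolute constant independent of $\varepsilon$. We assume $n$ is large, so that polylogarithmic factors are at most $z$. Set
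$$T=\big\lceil (nk)^{1/5}\log n+\sqrt k\,\big\rceil,\qquad \rho=\lfloor T^2/k\rfloor,\qquad N=\rho T^2/4 .$$
It suffices to prove a bound of $O^*(T)$ rounds.

We use the Chernoff bound in the following form: a sum of independent variables in $[0,b]$ with total mean $m$ is $O(m+b\log n)$ w.h.p.

### Two standard tools

**Shared memory.** A butterfly network emulates one step of an $n$-processor concurrent-read, concurrent-write PRAM in $O(\log n)$ steps w.h.p. [16], and the global network can act as a butterfly. So, at polylogarithmic cost, each node can access one word of a shared memory per round. Sorting, prefix sums and the resulting list operations on $M$ words take $\tilde O(1+M/n)$ rounds.

**Clusters.** Let $h=\Theta(T\log n)$. Exponential-shift clustering [14, 15] partitions $V$, in $\tilde O(h)$ local rounds, into sets that induce connected subgraphs of hop diameter $\tilde O(h)$. Any fixed $h$-hop ball lies in one set with probability at least $1/2$.

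Repeat this $O(\log n)$ times, and call the resulting sets with at least $T$ nodes *clusters*. Each node is in $O(\log n)$ clusters, and w.h.p. every $h$-hop ball lies in a cluster. All nodes of a cluster $C$ learn $G[C]$. In $O^*(T)$ rounds, every cluster $C$ can read or write $O^*(T|C|)$ words and share them among its members.

### The skeleton

Sample a set $S$ by taking each node with probability $1/T$. For a cluster $C$, let $n_C(\lambda)$ count the nodes of degree at least $\lambda$ in $G[C]$, and put
$$\kappa_C=\max_{1\le \lambda\le\rho}\lambda\, n_C(\lambda).$$
Let $Z$ be the set of nodes of degree at least $\rho$ in $G[C]$. The cluster defines one or two *patches* $(C,Y,F)$, each with a set $Y$ of terminals and a set $F$ of edges.

- If $|Z|\ge |C|/T$, there is one *dense* patch, with $Y=S\cap C$ and all edges of $G[C]$.
- Otherwise there is a *dense* patch with $Y=Z$ and the edges inside $Z$. There is also a *sparse* patch with $Y=(S\cap C)\cup Z$ and all other edges of $G[C]$.

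W.h.p. every patch has $|Y|=O(|C|\log n/T)$, and hence
$$k\rho|Y|=\tilde O(T|C|).\tag{1}$$
Moreover,
$$\rho|Y|=\tilde O(\kappa_C)\ \text{ for dense patches},\qquad |F|=\tilde O(\kappa_C)\ \text{ for sparse patches}.\tag{2}$$
The first bound follows from $\kappa_C\ge\rho|Z|$. For the second, every edge of $F$ has an endpoint of degree below $\rho$, so $|F|\le\sum_{\lambda<\rho}n_C(\lambda)\le\sum_{\lambda<\rho}\kappa_C/\lambda$.

The *skeleton* $\Gamma$ has as its vertex set $U$ the union of all terminal sets. Thus $|U|=O(n\log^2n/T)\le N$. For each patch and all $u,v\in Y$, it has an arc $uv$ whose weight is the distance from $u$ to $v$ using $F$, if that distance is finite.

Fix a simple shortest path for every pair of nodes joined by one. W.h.p. any $h$ consecutive nodes on such a path include a node of $S$. Each subpath between consecutive sampled nodes then lies in a cluster. If that cluster has two patches, splitting the subpath at its edges inside $Z$ expresses it by skeleton arcs. So $\Gamma$ preserves distances between nodes of $S$.

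Let $M=n^{O(1)}$ exceed all finite distances. For a source $s$ and $u\in U$, let $a(u)$ be the minimum of $M$ and the values $d_{G[C]}(s,u)$ over clusters with $s\in C$ and $u\in S\cap C$. Then
$$f(v)=\min_{u\in U}\big(a(u)+d_\Gamma(u,v)\big)\tag{3}$$
equals $\min\{d_G(s,v),M\}$ for every $v\in S$.

By (1), the clusters can write the values $a$ and read the values $f$ for all $k$ sources in $O^*(T)$ rounds. Every node can then compute its distances locally, because the part of a shortest path after its last sampled node (or the whole path, if it has none) lies in a cluster. **It remains to compute (3) for $k$ functions $a$.**

### Views, atlases and moves

A *view* is a copy of $\Gamma$ with nonnegative arc lengths and possibly some arcs deleted. The presence and length of an arc must be determined by its weight and by $O(1)$-word labels of its endpoints. We always process $k$ views together, one per source.

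An *atlas* for a view consists of:

- *shortcuts*, which are extra arcs $uv$ of length at least the distance from $u$ to $v$, each owned by one of its endpoints;
- *blocks* $B\subseteq U$, one of which is $U$ itself.

Each vertex owns $O^*(1)$ shortcuts and lies in $O^*(1)$ blocks. Labels and atlases are kept in shared memory.

Let $r(B)$ be the least power of two $r\ge1$ with $|B|\le\rho r^2$. Since $|U|\le N$, we have $r(B)\le T$. Call $B$ *small* if $|B|\le\rho$. There are three kinds of *moves*, each with a length and a *delay*.

1. A shortcut has delay 1.
2. A *jump* from $u$ to $v$ inside a small block $B$ has delay 1. Its length is the distance from $u$ to $v$ using arcs and shortcuts inside $B$.
3. An arc of the view with both ends in a block $B$ has delay $r(B)$.

A *route* is a walk made of moves. Its length and delay are the sums over its moves. No route is shorter than the distance between its endpoints.

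## 3. Computing the jumps

**Lemma 2.** All jump lengths in all $k$ views can be written to shared memory in $O^*(T)$ rounds.

*Proof.* Each patch reads the labels and block memberships of its terminals. It then writes its $O^*(k\rho|Y|)$ arcs that lie inside small blocks, which (1) allows. Add the shortcuts and merge parallel arcs.

Let $b(v)$ be the largest $|Y|$ over patches with $v\in Y$. Then $v$ is incident to $\tilde O(b(v))$ skeleton arcs. For a small block $B$, let $h_B$ be the largest integer such that at least $h_B$ vertices of $B$ have $b(v)\ge h_B$. The *rank* of $v$ in $B$ is the largest power of two not exceeding $\min\{b(v),h_B\}$.

For a power of two $\lambda\le h_B$, let $E_\lambda$ be the set of arcs and shortcuts in $B$ with an endpoint of rank at most $\lambda$. We claim that $|E_\lambda|=O^*(\lambda\rho)$. The block contains $O^*(\rho)$ shortcuts, so consider the arcs.

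- If $2\lambda\le h_B$, every vertex of rank at most $\lambda$ has $b(v)<2\lambda$.
- Otherwise, at most $h_B<2\lambda$ vertices have $b(v)>h_B$, and each is incident to at most $2\rho$ arcs in $B$. All other vertices have $b(v)<2\lambda$.

The claim follows in both cases.

Process the ranks in decreasing order. Split the vertices of rank $\lambda$ into as few groups of size at most $\lambda$ as possible. The *job* of a group reads $E_\lambda$ and the known distances between the group and all vertices of higher rank. It writes the distances between the group and all of $B$, in both directions.

This input suffices. A shortest path leaving the group uses only $E_\lambda$ after its last vertex of higher rank, and paths entering the group are symmetric. Each job reads and writes $O^*(\lambda\rho)$ words.

At least $h_B\ge\lambda$ vertices of $B$ have $b(v)\ge\lambda$. So $B$ has at most $\frac2\lambda|\{v\in B:b(v)\ge\lambda\}|$ jobs of rank $\lambda$. Over all views and blocks, the number of such jobs is
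$$O^*(k/\lambda)\sum_{\text{patches with }|Y|\ge\lambda}|Y|.$$
Assign $O^*(k|Y|/\lambda)$ jobs to each patch in this sum. Its cluster handles $O^*(k\rho|Y|)$ words, which takes $O^*(T)$ rounds by (1). There are $O(\log n)$ ranks. ∎

## 4. Searching without listing the arcs

Given $\eta>0$, the *time* of a move is its length plus $\eta$ times its delay.

A *search* with horizon $H$ gives start times in $[0,H]$ to some vertices of a view. It *reaches* the vertices whose earliest arrival time is at most $H$. For each of them it returns that time and a start vertex attaining it. The searches in a view may all be run backwards. They may also be restricted to moves whose endpoints lie in the same part of a given partition.

**Lemma 3.** Suppose the jumps are known, $H=O^*(T\eta)$, and in each view each vertex is reached by $O^*(1)$ searches. Then all searches can be completed in $O^*(T)$ rounds w.h.p.

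*Proof.* Scale so that $\eta=1$. Shift the clock of each view by an independent uniform integer in $[0,T)$, as in random-delay scheduling [13]. An *event* is the earliest arrival of a search at a vertex it reaches.

We run Dijkstra's algorithm in $O^*(T)$ steps. Step $\tau$ examines the proposed arrival times in $[\tau,\tau+1)$ and finalizes the best one for each unfinished search–vertex pair. Every move takes time at least 1. So this is correct provided that the proposal giving each event is present by its step. Proposals beyond the horizon are dropped.

Shortcuts and jumps are relaxed in shared memory as soon as their tail is finalized. The total work is $O^*(k|U|\rho)=O^*(nT)$, which takes $O^*(T)$ rounds over all steps.

It remains to handle the arcs of delay $r$, for each of the $O(\log n)$ values of $r$. Fix $r$ and group the steps into *windows* of $r$ steps. An arc of delay $r$ always leads into a later window, so these arcs need attention only at window boundaries.

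**Teams.** Each cluster $C$ contains $q$ disjoint *teams* of $\Delta$ nodes, each of hop diameter $O(r)$ in $G$, such that
$$\Delta\le\rho r,\qquad K:=q\Delta^2=\Omega(\kappa_C+r|C|).\tag{4}$$
To see this, distinguish two cases.

- Suppose $\kappa_C\le r|C|$. The nodes of a connected graph can be ordered so that consecutive nodes are at most three hops apart [19]. Cut such an order of $C$ into $\lfloor |C|/r\rfloor\ge1$ teams of size $r$.
- Otherwise write $\kappa_C=\lambda n_C(\lambda)$. Among the nodes of degree at least $\lambda$, choose a maximal set of centres at pairwise distance at least 3 in $G[C]$. Attach every node within two hops of a centre to a nearest centre. Each centre receives all its neighbours, and every node of degree at least $\lambda$ is attached. Cutting these sets into teams of size $\lambda$ gives at least $n_C(\lambda)/(2\lambda)$ teams.

Round $q$ and $\Delta$ down to powers of two. Since $q\Delta\le|C|$, (4) also gives $\Delta=\Omega(r)$. A team can read, pool and write $x$ words in $\tilde O(r+x/\Delta)$ rounds.

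**Replication.** For a patch, let $s$ be $|C|$ rounded down to a power of two. Call the patch *replicated* if it is sparse and $K<Ts$. Replicated patches with the same $(s,q,\Delta)$ form a *class*, so there are $O(\log^3n)$ classes.

Each replicated patch chooses $\mu=\lceil Ts/K\rceil$ *hosts* independently and uniformly from its class. The cluster of each host reads the patch's sets $Y$ and $F$, with weights. By (2) and (4), these occupy $\tilde O(K)$ words. Each host is chosen $\tilde O(\mu)$ times w.h.p., so it reads $\tilde O(Ts)$ words. Replication therefore takes $O^*(T)$ rounds.

Every other patch is its own only host, and has $\mu=1$. By (1), (2) and (4), all patches satisfy
$$\rho|Y|=\tilde O(\mu K).\tag{5}$$

**Tiles.** For each view, each patch, and each block $B$ with $r(B)=r$, split $B\cap Y$ into at most $2\rho r/\Delta$ chunks of at most $\Delta r$ vertices. A *tile* is an ordered pair of these chunks. It represents the patch's arcs from the first chunk to the second. In each view, a terminal lies in $O^*(\rho r/\Delta)$ tiles of the patch. By (1) and $\Delta=\Omega(r)$, the vertex lists of all tiles have total size $O^*(nT)$.

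Assign each tile independently to a uniformly random team of a uniformly random one of its patch's $\mu$ hosts. The team reads the tile's vertices, their labels and their parts. It then knows all arcs of the tile, because it knows the patch.

At each boundary the team does two things for the tile.

1. It reads the events of the previous window at the tile's vertices.
2. For each unfinished search–vertex pair, it writes the best proposal through the tile, if that proposal lies in the coming window.

This supplies every needed proposal in time. A pair that receives a proposal is finalized in the coming window. So the tile's traffic at a boundary is at most proportional to the number of events at its vertices in the two adjacent windows. In particular it is $O^*(\Delta r)$.

**Load.** For a patch $P$, let $\nu_{P,i}$ count the events at its terminals, over all views, in the two windows adjacent to boundary $i$. These numbers do not depend on the choice of hosts or teams. Put
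$$\ell_{P,i}=\rho r\,\nu_{P,i}/K .$$
The total traffic of $P$ at boundary $i$ is $O^*(q\Delta\,\ell_{P,i})$. By (1) and (4),
$$\sum_i\ell_{P,i}=O^*(\rho rk|Y|/K)=O^*(T).\tag{6}$$
One view contributes $O^*(|Y|)$ to $\nu_{P,i}$, and $O^*(|Y|r/T)$ in expectation over its shift. Hence $\nu_{P,i}=O^*(|Y|(1+kr/T))$ w.h.p. Using (5) for the first term, and (1) and (4) for the second, we get
$$\ell_{P,i}=O^*(\mu r).\tag{7}$$

Charge $\ell_{P,i}/\mu$ to each of the $\mu$ host choices of $P$. A patch that is not replicated has charge $O^*(r)$ by (7). The charge of a host in a class is a sum of independent terms of size $O^*(r)$. Its mean is the average $\bar\ell_i$ of $\ell_{P,i}$ over that class. So w.h.p. every host has charge $O^*(L_i)$, where
$$L_i=r+\sum_{\text{classes}}\bar\ell_i .$$

Now fix the hosts. The traffic of a team is a sum of independent terms of size $O^*(\Delta r)$, with mean $O^*(\Delta L_i)$. Thus w.h.p. all teams finish boundary $i$ in $O^*(L_i)$ rounds. Each node is in $O(\log n)$ teams, so the total traffic is $O^*(nL_i)$. The inputs of the teams can therefore be arranged in shared memory within the same bound.

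There are $O^*(T/r)$ boundaries, so (6) gives $\sum_iL_i=O^*(T)$. The initial reading of vertex lists is bounded by the same calculation with $\nu=k|Y|$, for which $\ell=O^*(T)$. ∎

## 5. Reducing the delay of routes

Put $\Lambda=z^{13}T$.

**Lemma 4.** Let an atlas with known jumps be given in each view, together with $\eta$ and $D=O^*(T\eta)$. In $O^*(T)$ rounds w.h.p., we can add $O^*(1)$ shortcuts and blocks per vertex so that the following holds. For each fixed route $\pi$ of time $\tau\le D$, with probability at least $1/2$, the new atlas has a route with the same endpoints, length at most $\tau+D/z$, and delay at most $\Lambda$.

### 5.1 Construction

Take a large constant $c$, and then $A=\Theta(z\log n)$ with a sufficiently large constant. Define
$$p_j=\min\{1,z^{j-10}/N\},\qquad m_j=cNz^{10-j}\log n,\qquad \sigma_j=2m_{j-1},$$
$$g=2\sqrt A,\qquad D_j=D/g^j .$$
Let $R$ be the least integer with $\sigma_R\le\rho$. Then $R=O(1/\varepsilon)$. For $j=0,\dots,R$, independently sample a set $S_j\subseteq U$ at rate $p_j$ and a uniform threshold $\theta_j\in[D_j,2D_j]$.

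At each level $j=0,\dots,R$, the *active* vertices are divided into *parts*. Level 0 has the single part $U$. Let $d_j(u,v)$ be the least time of a route in the **old** atlas all of whose moves have their endpoints in one level-$j$ part. Write $u\to v$ if $d_j(u,v)\le\theta_j$. The *pivots* of level $j$ are the active vertices of $S_j$.

At level $j$ we do the following.

- **Shortcuts.** If $j+10\le R$, then for each active $x\in S_{j+10}$ add the shortcut $xv$ of length $d_j(x,v)$ and the shortcut $vx$ of length $d_j(v,x)$, whenever that length is at most $2D_j$. The vertex $v$ owns them.
- **Blocks.** Give each active $x$ an independent exponential variable $\xi_x$ of mean 1. Each active $v$ joins the *cell* of the $x$ that minimizes $d_j(x,v)+D_j\ln\xi_x$. Add all cells as blocks. This is a directed use of the clustering of [15].
- **Refinement.** Deactivate $v$ if $x\to v$ and $v\to x$ for some pivot $x$. Two other vertices $u,v$ of a part stay together exactly when, for every pivot $x$, we have $x\to u\Leftrightarrow x\to v$ and $u\to x\Leftrightarrow v\to x$.

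The level-$j$ parts depend only on $S_i$ and $\theta_i$ for $i<j$.

We use the following fact twice.

**Elimination fact.** Consider a set of active vertices with a relation "kills", both fixed before $S_j$ is drawn. Suppose every element kills itself, and of any two elements one kills the other. Then w.h.p. at most $2m_j$ elements are killed by no pivot.

Indeed, among any $b$ elements, some element has more than $b/2$ killers. So at most $2m_j$ elements have fewer than $m_j$ killers. Every other element has a sampled killer w.h.p.

**Claim 5.** W.h.p., every in-ball and out-ball of $d_j$-radius $D_{j-1}$ has at most $\sigma_j$ vertices.

*Proof.* This is trivial for $j=0$. At level $j$, fix $v$ and consider the set $\{x:v\to x\}$. Say that $y$ kills $x$ if $x\not\to y$ or $y\to x$. If such a $y$ is a pivot, then $x$ is separated from $v$ or deactivated. If $y$ does not kill $x$, then $x\to y$, so $x$ kills $y$.

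By the elimination fact, at most $2m_j=\sigma_{j+1}$ elements of the set stay in the part of $v$. Since $d_{j+1}\ge d_j$ and $\theta_j\ge D_j$, this bounds the out-balls at level $j+1$. In-balls are symmetric. ∎

**Running time.** By Claim 5, w.h.p. each ball of radius $2D_j$ contains $O(z\log n)$ vertices of $S_j$ and $O(z^{11}\log n)$ vertices of $S_{j+10}$. So Lemma 3 applies to the searches from these vertices, and each vertex owns $O^*(1)$ new shortcuts.

W.h.p. all $|\ln\xi_x|$ are $O(\log n)$. The cells are therefore found by one search of horizon $O(D_j\log n)$. Each cell lies in an out-ball of radius $O(D_j\log n)\le D_{j-1}$, so **level-$j$ cells have at most $\sigma_j$ vertices**. Truncating the random reals to $O(\log n)$ bits changes no comparison w.h.p.

This proves the time and size bounds of Lemma 4.

### 5.2 How the route is split

Fix the route $\pi$. The *vertices* of a route are the endpoints of its moves.

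The *support* of a jump is the vertex set of a fixed shortest path inside its block. The support of any other move is its pair of endpoints. Suppose a move $uv$ of time $t$ has its support inside a level-$j$ part. Then every $y$ in the support satisfies
$$d_j(u,y)\le t,\qquad d_j(y,v)\le t.\tag{8}$$
For a jump, this follows by using the jumps $uy$ and $yv$ in the same block.

At level $j$, call the move *risky for $x$* if $\theta_j$ is within $t$ of one of
$$d_j(x,u),\quad d_j(x,v),\quad d_j(u,x),\quad d_j(v,x).$$
A vertex $x$ *touches* $v$ if $x\to v$ or $v\to x$. It *bridges* a subroute $Q$ if $u\to x$ and $x\to v$ for some vertices $u,v$ of $Q$.

We define *fragments* and *pieces* of $\pi$, both of which may be single vertices. The only level-0 fragment is $\pi$.

1. From the level-$j$ fragments, delete every move that is risky for some pivot. Also delete every move whose time interval $(\text{start},\text{end}]$ along $\pi$ contains a multiple of $D_j$. The subroutes that remain are the level-$j$ *pieces*. Each has time less than $D_j$.
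2. A piece bridged by a pivot is *final*. Cut every other piece by removing the moves whose endpoints relate differently to some pivot. This gives the level-$(j+1)$ *fragments*.

**Each level-$j$ fragment, with all its supports, lies in one level-$j$ part.** This follows by induction. No vertex of a non-final piece is deactivated. If a move $uv$ is neither deleted nor cut, then $u$ and $v$ are on the same side of each pivot's threshold, with margin greater than $t$. By (8), the whole support is on that side.

Suppose no move of $Q$ is risky for $x$. By the triangle inequality, the vertices $v$ with $x\to v$ then form a suffix of $Q$, and those with $v\to x$ form a prefix.

Consequently, each pivot that touches a non-final piece cuts it at most once, and the resulting fragments lie in distinct parts. Every such pivot touches an endpoint of the piece. By Claim 5, a piece therefore has at most $A$ fragments w.h.p.

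Say that $x$ *survives* for a level-$j$ piece $Q$ if $x$ shares a level-$(j+1)$ part with some vertex of $Q$ that it touches at level $j$.

**Claim 6.** W.h.p., every non-final level-$j$ piece has at most $5m_j$ survivors.

*Proof.* Fix the earlier levels and $\theta_j$. We take a union bound over the polynomially many subroutes $Q$ of $\pi$ that lie in one part.

Call a vertex *irregular* if it bridges $Q$ or some move of $Q$ is risky for it. If there are at least $m_j$ irregular vertices, then w.h.p. one is a pivot, and $Q$ is not a non-final piece. So assume there are fewer.

Consider the regular vertices $x$ with $x\to v$ for some vertex $v$ of $Q$. Each touches exactly a suffix of $Q$. Say that $y$ kills $x$ if $x$ cannot survive when $y$ is a pivot. Pivots are deactivated, so every vertex kills itself. Take two such vertices, with the suffix of $x$ contained in that of $y$.

- If $y\not\to x$, then the pivot $y$ separates $x$ from its entire suffix. So $y$ kills $x$.
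- If $y\to x$, then the pivot $x$ separates $y$ from all of $Q$, because no vertex $v$ of $Q$ has $v\to x$. So $x$ kills $y$.

By the elimination fact, at most $2m_j$ of these vertices survive. The same bound holds for the regular vertices that touch $Q$ in the other direction. ∎

Let $X_j$ be the number of level-$j$ pieces. Let $E_j$ be the number of moves deleted by rule 1 at level $j$.

**Claim 7.** With probability $1-o(1)$, there are no pivots below level 10, and $X_j\le z^3g^j$ for all $j\le R$.

*Proof.* The expected number of pivots below level 10 is at most $2/z$.

Multiples of $D_j$ delete at most $g^j$ moves, including all moves of time at least $D_j$. A move of time $t<D_j$ can be risky only for vertices in four balls of radius $3D_j$. There are at most $4\sigma_j$ such vertices. Each is a pivot with probability $p_j$ and, independently, the move is risky for it with probability at most $8t/D_j$. Hence, given the earlier levels,
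$$\mathbb E[E_j]\le(1+32\sigma_jp_j)g^j=O(z\log n)\,g^j .$$
By Markov's inequality, with probability $1-o(1)$ we have $E_j\le z^2g^j$ for all $j$.

Let $Q$ be a non-final level-$j$ piece, and suppose rule 1 deletes $e$ moves from its fragments at level $j+1$. Then $Q$ contains at most $A+e$ pieces of level $j+1$.

A level-$(j+1)$ pivot that touches one of these pieces is a survivor for $Q$, since $\theta_{j+1}\le\theta_j$. By Claim 6 and the independence of $S_{j+1}$, there are at most $A$ such pivots w.h.p. Each touches only one fragment of $Q$, because the fragments lie in distinct parts. It therefore makes at most $1+e$ cuts.

So $Q$ contains at most $A+e+A(1+e)\le2A(1+e)$ fragments of level $j+2$. Summing over $Q$ gives
$$X_{j+2}\le 2A(X_j+E_{j+1})+E_{j+2}.$$
Also $X_0\le1+E_0$ and $X_1\le X_0+E_1$. The claim follows by induction, using $2A=g^2/2$ and $g+2\le z$. ∎

Call a move *covered at level $j$* if its support lies in one level-$j$ cell.

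**Claim 8.** With probability $1-o(1)$, for every $j$, at most $zX_j$ moves of level-$j$ pieces are not covered at level $j$.

*Proof.* The variables $\xi_x$ are independent of the pieces. Put
$$\omega_x(v)=e^{-d_j(x,v)/D_j},\qquad \Phi(v)=\sum_x\omega_x(v)\in[1,n].$$
A vertex $v$ joins the $x$ that minimizes $\xi_x/\omega_x(v)$.

Consider a move $uv$ of time $t$ in a piece. By (8), every $y$ in its support satisfies
$$\alpha_x:=e^{-t/D_j}\omega_x(u)\ \le\ \omega_x(y)\ \le\ e^{t/D_j}\omega_x(v)=:\beta_x .$$
The entire support joins $x$ if $\xi_x/\alpha_x<\xi_{x'}/\beta_{x'}$ for all $x'\ne x$. These events are disjoint for different $x$, and each has probability at least $\alpha_x/\sum_{x'}\beta_{x'}$. The move is thus uncovered with probability at most
$$1-e^{-2t/D_j}\frac{\Phi(u)}{\Phi(v)}\ \le\ \frac{2t}{D_j}+\ln\Phi(v)-\ln\Phi(u).$$
Along a piece this telescopes to at most $2+\ln n$. Markov's inequality finishes the proof. ∎

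### 5.3 The new route

Assume the conclusions of Claims 5–8.

**Length.** Consider a final piece $Q'$. Its level is $j+10$ for some $j\ge0$, and it is bridged by some $x\in S_{j+10}$. By the prefix and suffix property, the first vertex of $Q'$ reaches $x$, and $x$ reaches the last vertex of $Q'$, each within time $2D_{j+10}$.

Let $Q$ be the level-$j$ piece containing $Q'$. Since $D_j+2D_{j+10}\le2D_j$, level $j$ created shortcuts from the first vertex of $Q$ to $x$ and from $x$ to the last vertex of $Q$. Their total length is at most the time of $Q$ plus $4D_{j+10}$.

Pieces are nested or disjoint. Replace every maximal such $Q$ by its two shortcuts. Since $g^2\ge z$, the resulting length is at most
$$\tau+\sum_j4X_jD_{j+10}\ \le\ \tau+4(R+1)z^3D/g^{10}\ \le\ \tau+D/z .$$

**Delay.** Call the moves outside the replaced pieces *remaining*. The level-$j$ pieces and the final pieces of earlier levels partition the vertex positions of $\pi$. So at most $X_0+\dots+X_j$ remaining moves lie outside level-$j$ pieces. By Claims 7 and 8, the number of remaining moves not covered at level $j$ is at most
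$$X_0+\dots+X_j+zX_j\ \le\ 2z^4g^j\ \le\ z^{5+j/2}.\tag{9}$$

First consider a remaining move that is not covered at level $R$. Let $j$ be the first level at which it is not covered. It lies in a block of size at most $\sigma_{j-1}$, namely a level-$(j-1)$ cell, or $U$ if $j=0$. Since $\sigma_{j-1}>\rho$, it can be taken with delay at most
$$2\sqrt{\sigma_{j-1}/\rho}\ \le\ Tz^{7-j/2}.\tag{10}$$
By (9) and (10), all these moves together have delay at most $(R+1)z^{12}T$.

Next consider a maximal run of remaining moves that are covered at level $R$. Its supports lie in a single level-$R$ cell, which is a small block. Replace the run by one jump in that block. This does not increase the length.

By (9), the number of new jumps and shortcuts is $O(z^{5+R/2})$. This is $O(z^{12}T)$, because the left side of (10) exceeds 1 for $j=R$. The total delay is therefore at most $z^{13}T=\Lambda$, which proves Lemma 4. ∎

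## 6. Exact distances

**Lemma 9.** Let $k$ views with integer lengths be given, each with integer offsets $a:U\to[0,W]$. Suppose $W\ge1$, and that $W$ and the lengths are polynomially bounded. In $O^*(T)$ rounds, w.h.p., we can compute upper estimates of $\min_u(a(u)+d(u,v))$ for all $v$, with additive error $O(W\log n/z)$.

*Proof.* Add $L_0=W/(zn)$ to every arc length. This increases distances by at most $W/z$. Let $L_i=2^iL_0$. For $i=0,1,\dots$ we build an atlas with the following property:

> Whenever $d(u,v)<L_i$, there is a route from $u$ to $v$ of length at most $d(u,v)+5iL_i/z$ and delay at most $\Lambda$.

For $i=0$, the atlas whose only block is $U$ suffices.

A shortest path of length less than $L_{i+1}$ splits into two paths of length less than $L_i$ and at most one arc between them. That arc has delay at most $T$ in the block $U$. So the current atlas has a route of length at most $d(u,v)+5iL_{i+1}/z$ and delay at most $3\Lambda$.

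With $\eta=L_{i+1}/(z\Lambda)$, the time of this route is at most
$$d(u,v)+(5i+3)L_{i+1}/z\ \le\ 2L_{i+1}=:D .$$
Apply Lemma 4 independently $O(\log n)$ times to the current atlas. Take the union of the results and compute the jumps by Lemma 2. W.h.p. the property now holds for $i+1$ and all pairs.

After $O(\log n)$ scales we have $2W\le L_i<4W$. The numbers of shortcuts and blocks add up over the scales, so they remain $O^*(1)$ per vertex. All lengths are multiples of $1/(z^2n\Lambda)$ and fit into $O(1)$ words.

Finish with one search per view, using start times $a$, horizon $W$ and $\eta=W/(z\Lambda)$. ∎

**Proof of Theorem 1.** We compute (3) for all sources in parallel. For one source, let $w$ be the current nonnegative integer arc weights and $d$ their distances. Let $a\le M$ be the current nonnegative integer offsets, and let $f$ be given by (3). We show how to reduce $f$ by at least half.

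Choose $J=O(\log n)$ with $2^{J-1}\ge JM$, and put $\beta_i=2^{J-1-i}$. For $i=0,\dots,J$ we compute an integer function $x$ such that
$$Jf\le x\le Ja,\qquad x(v)-x(u)\le(J+i)\,d(u,v)+\beta_i\quad\text{for all }u,v.\tag{11}$$
For $i=0$, take $x=Ja$.

Given (11) for some $i<J$, put $\alpha=J+i+1$ and
$$y(v)=\min_u\big(x(u)+\alpha\, d(u,v)\big).$$
Then $Jf\le y\le x$ and $y(v)-y(u)\le\alpha\, d(u,v)$. So any integer function $x'$ with $y\le x'\le\min\{x,\,y+\beta_i/2\}$ satisfies (11) for $i+1$.

Suppose $u$ attains the minimum $y(v)$. Combining $y(v)\le x(v)$ with (11) gives $d(u,v)\le\beta_i$. Every vertex $u'$ on a shortest path from $u$ to $v$ then satisfies
$$x(u)\le x(u')\le x(u)+2J\beta_i .$$
The first inequality holds because $u$ is a minimizer, and the second follows from (11).

Let $W=4J\beta_i$. Take two partitions of the line into half-open intervals of length $W$ with integer endpoints, shifted against each other by $W/2$. In one of them, all values of $x$ on this path fall into a single interval.

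For each partition, form the view that keeps only the arcs whose endpoints have $x$-values in the same interval, with lengths $\alpha w$. Give $v$ the offset $x(v)$ minus the left end of its interval. Apply Lemma 9 and add the left ends back. Let $x'(v)$ be the minimum of the two results and $x(v)$, rounded down. Both results are at least the integer $y(v)$, and one exceeds it by at most $O(W\log n/z)\le\beta_i/2$. So $x'$ is as required.

At $i=J$ we have $\beta_J<1$. By integrality, (11) gives $x(v)-x(u)\le2J\,w(uv)$ for every arc $uv$. Hence $\varphi=\lceil x/(2J)\rceil$ satisfies
$$\varphi(v)-\varphi(u)\le w(uv),\qquad f/2\le\varphi\le a .$$
Replace $w(uv)$ by $w(uv)+\varphi(u)-\varphi(v)$, and replace $a$ by $a-\varphi$. Weights and offsets remain nonnegative integers, and $f$ becomes $f-\varphi\in[0,f/2]$.

After $O(\log M)$ repetitions $f$ vanishes, so the original $f$ is the sum of the potentials $\varphi$. Every partial sum is at most $M$ and is stored as a vertex label, so all graphs used above are views.

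We have called Lemma 9 $O(\log^2n)$ times, for a total of $O^*(T)$ rounds. By Section 2, every node now obtains its exact distance from every source. Choosing $\varepsilon$ to be a sufficiently small multiple of $\delta$ completes the proof. ∎
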